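\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\NK}{N_\KK}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{subsection}
\newtheorem{introthm}{Theorem}[section]
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
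\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newtheorem{introex}[introthm]{Example}

\title{General Curves in Projective Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Brill--Noether existence theorem for all smooth projective toric varieties. For any curve class whose non-zero degrees on the boundary divisors are sufficiently large, we determine exactly the genera for which a general curve has a nondegenerate unobstructed map in that class. The criterion consists of one inequality for each subspace spanned by rays of the fan, with a correction term that counts generalized Demazure roots. We apply it to construct components of the Hilbert scheme with the expected number of moduli, and to decide which large lattice polygons are Newton polygons of the general curve of genus $g$.
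\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A basic question about a projective variety is which curves map to it, and in which classes. For projective space and curves of general moduli, the answer is the Brill--Noether theorem. A general curve $C$ of genus $g$ has a nondegenerate map $f:C\to\PP^r$ of degree $d$ if and only if
\[
\rho(g,r,d)=(r+1)d-rg-r(r+1)\geq 0,
\]
and any such map satisfies $H^1(C,f^*T_{\PP^r})=0$; see \cite[Chapter V]{ACGH}. In this paper we extend the existence statement to toric targets.

In genus zero, curves in a toric variety are governed by combinatorics. Ilten and Levinson \cite{IL} showed that they all come from Cayley structures, which record how a curve meets the boundary. From this they obtained the components of the Hilbert scheme whose general member is a smooth rational curve. In positive genus the boundary points must satisfy linear equivalences, and it is no longer clear which boundary data occur. Cela and Lian \cite{CL1} asked whether there is a Brill--Noether theorem for toric varieties. We answer the existence part of this question, for every toric variety and all large classes.

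To state the results we need some notation. The ground field $\KK$ is algebraically closed of characteristic zero. Let $X$ be a smooth projective toric variety of dimension $r$ with torus $T$, character lattice $M$ and cocharacter lattice $N$. For a curve class $\beta$ and a primitive ray generator $v$, let $d_v=\beta\cdot D_v$ be the degree on the corresponding boundary divisor. The \emph{support} of $\beta$ is the set $\V$ of those $v$ with $d_v\neq0$. We assume that $\V$ positively spans $N_\RR$. This holds for the class of any irreducible curve that meets $T$ and does not lie in a translate of a proper subtorus.

A \emph{flat} is a subspace $F\subseteq\NK$ spanned by elements of $\V$. A non-zero $m\in M$ is an \emph{$F$-root} if every $v\in\V$ with $\langle m,v\rangle<0$ satisfies $\langle m,v\rangle=-1$ and $v\notin F$, and these $v$ span a line in $\NK/F$. The $F$-roots form a finite set $\cR_F$. For $F=0$ they are the Demazure roots of $\V$ \cite{Dem}. We define the \emph{Brill--Noether number} of a proper flat $F$ to be
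\[
\rho_F(g,d)=\sum_{v\in\V\setminus F}d_v-g\cdot\codim F-\#\cR_F.
\]
For $X=\PP^r$ and $F=0$ this is $\rho(g,r,d)$.

Fix a finite set $\A\subset M$ containing $0$ and all roots of all flats. A map $f:C\to X$ is \emph{nondegenerate} if the characters in $\A$ are linearly independent on $f^{-1}(T)$. For example, we may embed $X$ by a high power of an ample line bundle and choose $\A$ so that this means that $f(C)$ lies in no hyperplane.

\begin{introthm}[See Corollary \ref{cor:main}]\label{thm:A}
There is a constant $c=c(\V,\A)$ with the following property. Let $g\geq0$, and let $\beta$ be a class with support $\V$ such that $d_v\geq c$ for all $v\in\V$. Then a general curve $C$ of genus $g$ has a nondegenerate map $f:C\to X$ of class $\beta$ with $H^1(C,f^*T_X)=0$ if and only if
\[
\rho_F(g,d)\geq0\qquad\text{for every proper flat }F.
\]
When $r\geq3$, the map may be taken to be an embedding.
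\end{introthm}

The constant does not depend on $g$, and a given $X$ has only finitely many possible supports. The method also applies when the Brill--Noether numbers are slightly negative. It then yields positive genus counterparts of the Hilbert scheme components in \cite{IL}.

\begin{introthm}[See Corollary \ref{cor:hilb}]\label{thm:B}
Let $r\geq3$ and fix $b\geq0$. Suppose that $g\geq2$, that all $d_v$ with $v\in\V$ are sufficiently large, and that $\max\{0,\max_F(-\rho_F(g,d))\}=b$. Then the Hilbert scheme of $X$ has a generically smooth component of the expected dimension whose general member is a smooth nondegenerate curve of genus $g$ and class $\beta$, and whose image in $M_g$ has codimension exactly $b$.
\end{introthm}

When $r=2$, Theorem \ref{thm:A} decides which large polygons occur as Newton polygons of the general curve, with no unobstructedness hypothesis (Corollary \ref{cor:newton}). In any dimension it extends to curves with prescribed tangency to the boundary (Corollary \ref{cor:contact}).

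Some lower bound on the $d_v$ is needed in Theorem \ref{thm:A}, even in large genus (Remark \ref{rem:small}). For arbitrary classes we determine the largest possible genus up to an additive constant (Corollary \ref{cor:rough}). Our proof does not give an explicit value of $c$, and for $r\geq3$ we make no claim about obstructed maps.

The closest earlier result is due to Cela and Lian \cite{CL2}. Completing work of Farkas \cite{Far2}, they solve the same existence problem for the blowup of $\PP^r$ along a linear subspace, for all classes and in all characteristics; see Example \ref{ex:numbers}. Their earlier paper \cite{CL1} proves a dimension theorem for surfaces. Lian \cite{Lia} has solved the existence problem for quadrics. Components with the expected number of moduli were constructed by Sernesi \cite{Ser} for projective space, and regular components for products of two projective spaces by Farkas \cite{Far1}. For restricted tangent and normal bundles of rational curves in toric varieties, see \cite{So,Iwa}.

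As in \cite{Ser,Lar,CL2}, we attach rational curves to a given curve and smooth the union. The usual attaching step never lowers $h^0(f^*T_X)$, so a sharp theorem requires base cases that already have the least possible number of sections. In \cite{CL2,Lia} these are found using the geometry of the particular target. Our main task is to construct them for all toric varieties at once. We start with a rational curve $B$ of large degree, extend sections of $T_X|_B$ along trees of rational curves, and glue the tips of the trees in pairs. The gluing conditions obtained in this way sweep out a linear space, which we use to show that only global sections can obstruct. The idea of transporting sections along rational curves on which a bundle is projectively trivial is related to the triviality criterion of Biswas and dos Santos \cite{BdS}.

Section \ref{sec:prelim} proves that the inequalities are necessary. Section \ref{sec:rational} collects what we need about rational curves and their unions. In \S\ref{sec:tight} we study the subsheaves and quotients of the tangent bundle on which the inequalities are asymptotically sharp. The construction with trees occupies \S\ref{sec:transport}, and the main theorems are proved in \S\ref{sec:existence}. The following example illustrates the criterion.

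\begin{introex}[A Fano threefold]\label{ex:fano}
The singular Fano threefold in $\PP^8$ of \cite[Example 1.3]{IL} has the twelve rays $\pm v_1,\ldots,\pm v_6$. Here $v_i=(h_i,1)$, and the $h_i$ are the vertices
\[
(1,0),\ (0,1),\ (-1,1),\ (-1,0),\ (0,-1),\ (1,-1)
\]
of a hexagon. Let $\V$ consist of these twelve vectors and let $X$ be a projective toric resolution. No three of the $v_i$ are coplanar, so the proper flats are the origin, six lines and fifteen planes. Each of the three planes $\langle v_i,v_{i+3}\rangle$ has two roots, and the other flats have none.

Put $n_i=d_{v_i}+d_{-v_i}$, so that $n=\sum n_i$ is the degree in $\PP^8$. The conditions of Theorem \ref{thm:A} are
\[
n\geq3g,\qquad n-n_i\geq2g,\qquad n-n_i-n_j\geq g,\qquad n-n_i-n_{i+3}\geq g+2,
\]
where $i\neq j$. If all $d_v$ equal one large number $d$, they reduce to $g\leq4d$. For $g=4d$ we obtain an embedding of the general curve whose only deformations, with the curve held fixed, are its torus translates.
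\end{introex}

\section{Preliminaries}\label{sec:prelim}
\subsection{Toric Varieties and Flats}
From now on $\V\subset N$ is any finite set of primitive vectors that positively spans $N_\RR$. Let $Y$ be the smooth toric variety whose fan consists of the origin and the rays through $\V$. It is an open subset of a smooth projective toric variety $X$, and all curves that we construct will lie in $Y$. We refer to \cite{CLS} for toric geometry.

A \emph{type} is a vector $d\in\ZZ_{\geq0}^\V$ with $\sum d_vv=0$. For $S\subseteq\NK$ we write $d(S)=\sum_{v\in\V\cap S}d_v$, and $S^c$ for the complement of $S$. Curves are projective, connected and at worst nodal, and maps from curves are assumed to meet $T$ on every component. A map $f$ to $Y$ or $X$ has type $d$ if $\deg f^*D_v=d_v$ for $v\in\V$ and the degree on any other boundary divisor is zero. We often write $\E|_C$ for $f^*\E$.

The invariant vector fields identify $T_Y$ with $\NK\otimes\cO$ over $T$. For subspaces $F\subseteq F'\subseteq\NK$, define the sheaf
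\[
\E_{F'/F}=(F'/F)\otimes\cO_Y+\sum_{v\in\V\cap(F'\setminus F)}v\otimes\cO_Y(D_v)\ \subseteq\ (F'/F)\otimes\KK(T).
\]
It is an equivariant vector bundle, of degree $d(F'\setminus F)$ on a curve of type $d$. We have $\E_{\NK}=T_Y$, and for $F\subseteq G\subseteq F'$ the sequence
\[
0\to\E_{G/F}\to\E_{F'/F}\to\E_{F'/G}\to0
\]
is exact. These are the equivariant subquotients of the tangent bundle in Klyachko's description \cite{Kly}; their role in slope stability is explained in \cite{HNS}.

For $m\in M$ put $\V_m=\{v\in\V:\langle m,v\rangle<0\}$. This set is non-empty when $m\neq0$. For $0\neq a\in\NK/F$, the rational section $\chi^ma$ of $\E_{\NK/F}$ is regular exactly when each $v\in\V_m$ has $\langle m,v\rangle=-1$ and maps to a non-zero multiple of $a$. Thus, choosing any $v_m\in\V_m$,
\begin{equation}\label{eq:sections}
H^0(Y,\E_{\NK/F})=\NK/F\ \oplus\bigoplus_{m\in\cR_F}\KK\cdot\chi^mv_m.
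\end{equation}
The set $\cR_F$ is finite because the inequalities $\langle m,v\rangle\geq-1$ define a bounded region.

\subsection{Brill--Noether Numbers}
By \eqref{eq:sections} and Riemann--Roch, a curve $C$ in $Y$ of genus $g$ and type $d$ has
\[
\rho_F(g,d)=\chi(C,\E_{\NK/F}|_C)-h^0(Y,\E_{\NK/F}).
\]
This suggests the following bound, which holds for all curves and all types.

\begin{prop}\label{prop:necessary}
Let $f:C\to X$ be a nondegenerate map of type $d$ from a smooth curve of genus $g$. Then $h^1(C,f^*T_X)\geq-\rho_F(g,d)$ for every proper flat $F$.
\end{prop}
\begin{proof}
For a line $\ell\subseteq\NK/F$, let $Z_\ell$ be the sum of the divisors $f^*D_v$ over those $v\in\V\setminus F$ that map into $\ell$. Put
\[
Q=(\NK/F)\otimes\cO_C+\sum_\ell\ell\otimes\cO_C(Z_\ell)\ \subseteq\ (\NK/F)\otimes\KK(C).
\]
Then $\deg Q\leq d(F^c)$. By the Euler sequence, $f^*T_X$ is generated by the subsheaves $v\otimes\cO_C(f^*D_v)$, where $v$ runs over all ray generators of $X$. We therefore have a generically surjective map $f^*T_X\to Q$, and $h^1(f^*T_X)\geq h^1(Q)$. The sections in \eqref{eq:sections} restrict to sections of $Q$, and this restriction is injective by nondegeneracy. Hence
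\[
h^1(Q)\geq\codim F+\#\cR_F-d(F^c)-(1-g)\codim F=-\rho_F(g,d).\qedhere
\]
\end{proof}

\begin{ex}\label{ex:numbers}
Let $X$ be the blowup of $\PP^r$ along $\PP^s$, and consider curves of degree $d$ meeting the exceptional divisor $k$ times, where $0<k<d$. The flat $0$ and the kernel of the projection to $\PP^{r-s-1}$ have the Brill--Noether numbers
\[
\rho(g,r,d)+(r-s)(s+1)-(r-s-1)k\qquad\text{and}\qquad\rho(g,r-s-1,d-k).
\]
These are two of the three quantities in the theorem of Cela and Lian \cite{CL2}. The third is $\rho(g,r,d)$, which exceeds the first once $k$ is large.

An $F$-root need not vanish on $F$. For the quadric cone, take $\V=\{(1,1),(-1,1),(0,-1)\}$ with type $(k,k,2k)$, and let $F$ be the vertical axis. The $F$-roots are $(\pm1,0)$ and $(0,-1)$. So $\rho_F=2k-g-3$, which is one less than the Brill--Noether number of the pencil cut out by the ruling.
\end{ex}

\subsection{Deformations of Maps}\label{sec:def}
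For a map $f:C\to Y$, let $N_f$ be the cokernel of $T_C\to f^*T_Y$, where $T_C$ is the sheaf of vector fields. Then $H^1(N_f)$ is the cokernel of $H^1(T_C)\to H^1(f^*T_Y)$, and by duality
\begin{equation}\label{eq:dual}
H^1(N_f)^*=\{\eta\in H^0(C,\omega_C\otimes f^*\Omega_Y):\langle\eta,df\rangle=0\text{ on every component}\}.
\end{equation}
We use two standard facts; see \cite[\S II.1]{Kol}. If $H^1(f^*T_Y)=0$, then $f$ extends over every deformation of $C$. If $H^1(N_f)=0$, then the pair $(C,f)$ has a smooth deformation space in which the nodes can be smoothed independently. In a family, $h^1(f^*T_Y)$ is upper semicontinuous, and both nondegeneracy and the vanishing of \eqref{eq:dual} are open conditions.

\begin{defn}
A map $f:C\to Y$ from a smooth curve is \emph{good} if it is nondegenerate, it is transverse to the boundary, $H^1(N_f)=0$, and it is birational onto its image when $r=2$ and an embedding when $r\geq3$.
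\end{defn}

\section{Rational Curves and Frames}\label{sec:rational}
\subsection{Splitting Types}\label{sec:splitting}
Given a type $d$, let $v_1,\ldots,v_n$ be a list in which each $v\in\V$ appears $d_v$ times. By a \emph{rational curve of type $d$} we mean a map $\PP^1\to Y$ that in a suitable coordinate has the form
\[
y\mapsto t\cdot\prod_i(y-p_i)^{v_i},
\]
with $t\in T$ and distinct $p_i\in\KK$. These are exactly the maps of type $d$ that are transverse to the boundary, cf.~\cite[\S3]{IL}. They form an irreducible $T$-invariant family. On such a curve each $\E_{F'/F}$ contains a trivial bundle of the same rank, so its summands have non-negative degree.

\begin{lemma}\label{lemma:edmonds}
Let $k\geq0$ be an integer, and suppose that $d(F'\setminus G)\geq k\dim(F'/G)$ for all subspaces $G$ with $F\subseteq G\subseteq F'$. Then on a general rational curve of type $d$, all summands of $\E_{F'/F}$ have degree at least $k$.
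\end{lemma}
\begin{proof}
Edmonds' theorem \cite{Edm} says that a finite family of vectors contains $k$ disjoint bases if and only if at least $k\cdot\codim G$ of them lie outside each subspace $G$. So there are disjoint sets $I_1,\ldots,I_k$ of indices such that each $\{v_i\}_{i\in I_j}$ lies in $F'$ and gives a basis of $F'/F$.

Fix distinct $y_1,\ldots,y_k\in\KK$. For $i\in I_j$ consider the section $v_i(y_j-p_i)/(y-p_i)$, which vanishes at infinity. When each $p_i$ is specialized to the corresponding $y_j$, the values of these sections at $y_1,\ldots,y_k$ become a basis of $(F'/F)^k$. The same therefore holds for general $p_i$. Together with the constant sections, this shows that arbitrary values can be prescribed at the $k+1$ points $\infty,y_1,\ldots,y_k$.
\end{proof}

Set
\[
\mu_{\min}(d)=\min_{F\neq\NK}\frac{d(F^c)}{\codim F},\qquad
\Lambda=\{(d,k):d\text{ a type},\ k\in\ZZ,\ 0\leq k\leq\mu_{\min}(d)\}.
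\]
The minimum is the same whether it is taken over flats or over all proper subspaces. By Gordan's lemma, the monoid $\Lambda$ is finitely generated.

If $(d,k)\in\Lambda$, then Lemma \ref{lemma:edmonds} shows that evaluation at $k+1$ points of $\PP^1$ is smooth at a general rational curve of type $d$. Such a curve therefore passes through $k+1$ general points of $T$. Conversely, a general $(k+1)$-tuple on a general curve of type $d$ lies in any prescribed dense open subset of $T^{k+1}$.

\subsection{Passing Through One More Point}
We will need rational curves that pass through one further general point, and this requires moving the marked points. Let $f:R\to Y$ be a map, and let $y_0,\ldots,y_n$ be distinct smooth points of $R$ over $T$. A \emph{stress} is a section $\eta$ of $\omega_R(\sum y_j)\otimes f^*\Omega_Y$ whose residue at each $y_j$ annihilates the tangent vector $df(y_j)$.

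For a rational curve, the stresses form the annihilator of the image of the differential of
\[
(f,y_0,\ldots,y_n)\mapsto(f(y_0),\ldots,f(y_n)).
\]
So this evaluation map is smooth exactly at the \emph{unstressed} pointed curves, that is, those with no non-zero stress. A limit of stresses is a stress, so being unstressed is an open condition in families of pointed nodal curves.

\begin{lemma}\label{lemma:onemore}
Let $(d,k)\in\Lambda$ with $k\geq1$. Then a general rational curve of type $rd$ with $rk+2$ general points is unstressed.
\end{lemma}
\begin{proof}
Take general rational curves $R_1,\ldots,R_r$ of type $d$. On each $R_i$ choose two end points $a_i,b_i$ and $k$ interior points, all distinct and lying over $T$. After translating the curves, we may glue $b_i$ to $a_{i+1}$ to form a chain. We mark it at $a_1$, $b_r$ and the $rk$ interior points. The chain has $H^1(T_Y)=0$, so it can be smoothed, and it is enough to show that it is unstressed.

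Call a section $\eta$ of $\omega_{R_i}\otimes\Omega_Y$ with at most simple poles at the $k+2$ chosen points \emph{admissible} if it satisfies the stress condition at the interior points. It is a section of a bundle whose summands have degree at most $0$. Hence it is determined by its residue at $a_i$, and also by its residue at $b_i$. Moreover, $\langle\eta,df\rangle$ is a quadratic differential on $\PP^1$ with at most two simple poles, so it vanishes. In particular, the residue at $a_i$ annihilates $df(a_i)$.

Identify the cotangent spaces of $T$ with $M_\KK$ and put $S_0=M_\KK$. Let $S_i$ be the space of residues at $b_i$ of admissible sections on $R_i$ whose residue at $a_i$ lies in $S_{i-1}$. Then
\[
\dim S_i\leq\dim\bigl(S_{i-1}\cap df(a_i)^\perp\bigr).
\]
The $v_j$ span $\NK$, so $df(a_i)=\sum_jv_j/(a_i-p_j)$ avoids any given hyperplane when $R_i$ is general. Thus $\dim S_i$ drops at each step until it reaches zero, and $S_r=0$. A stress on the chain has its residue at $b_r$ in $S_r$. It therefore vanishes on $R_r$, then on $R_{r-1}$, and so on.
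\end{proof}

\subsection{Attaching and Smoothing}\label{sec:frames}
Fix a finite set $\cH$ of non-zero generators of $\Lambda$. Let $\nu\geq\#\A$ be an integer with $\nu>k$ for all $(d,k)\in\cH$. We are free to enlarge $\nu$ later.

A \emph{core} is a nondegenerate rational curve $B$ with two further properties. First, all summands of $T_Y|_B$ have degree at least $2\nu$. Second, for each $(d,k)\in\cH$, any $k+1$ general points of $B$ can be joined by a rational curve of type $d$ on which all summands of $T_Y$ have degree at least $k$. By \S\ref{sec:splitting}, a general rational curve of any type with $\mu_{\min}\geq2\nu$ is a core.

\begin{defn}\label{defn:frame}
A \emph{frame} is a map $C\to Y$ whose components are rational curves and whose nodes lie over $T$, such that:
\begin{enumerate}
\item one distinguished component $B$ is a core;
\item every other component $R$ has $T_Y|_R$ ample, contains at most $\nu$ nodes, and is unstressed when marked at its nodes;
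\item two components other than $B$ share at most one node.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:smoothing}
Let $C$ be a frame of type $d$ and genus $g$, and let $(d',g')\in\Lambda$. Then there is a good map $f$ of type $d+d'$ and genus $g+g'$ with $h^1(f^*T_Y)\leq h^1(T_Y|_C)$.
\end{prop}
\begin{proof}
A form $\eta$ as in \eqref{eq:dual} restricts to a stress on each component other than $B$, so it vanishes there. It is then a section of $\omega_B\otimes\Omega_Y|_B$, and hence zero. Thus the frame has $H^1(N_f)=0$.

Write $(d',g')$ as a sum of elements of $\cH$. For each summand $(d'',k)$, attach a curve $R$ of type $d''$ at $k+1$ general points of $B$, as in the definition of a core. This raises the genus by $k$. Every section of $\omega_C\otimes\Omega_Y$ vanishes on $R$ for degree reasons, so $h^1(T_Y|_C)$ and $h^1(N_f)$ do not change. Now smooth the nodes at which the curves with $k=0$ were attached, and continue to write $B$ for the distinguished component. By semicontinuity, the summands of $T_Y|_B$ still have degree at least $2\nu$, and conditions (2) and (3) of Definition \ref{defn:frame} hold.

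Next we move the components into general position while keeping the nodes. Each component other than $B$ is unstressed, so it can follow any motion of the images of its nodes. The space of deformations that keep the nodes is therefore smooth. Any deformation of one component $Z$, or of a union $Z\cup Z'$ of two components, extends to $C$. Indeed, if $B$ is not among them, we first let $B$ follow the at most $2\nu$ nodes it shares with them. All remaining components then follow their nodes.

Suppose $r\geq3$. A general deformation of $Z$ is an embedding \cite[II.3.14]{Kol}. Given two components, we may name them so that $T_Y|_Z(-Z\cap Z')$ is globally generated. A general deformation of $Z$ that fixes $Z\cap Z'$ then meets the image of $Z'$ nowhere else \cite[II.3.7]{Kol}, and has general tangent directions at $Z\cap Z'$. These conditions are open and the deformation space is smooth, so they can be achieved simultaneously. The map is then an embedding. For $r=2$, the same argument makes the components immersed, hence birational onto their images, and makes these images distinct.

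Finally, smooth all nodes. The properties required of a good map are open, and $h^1(T_Y)$ has not increased at any stage.
\end{proof}

This already solves the existence problem up to a bounded error, for all types.

\begin{cor}\label{cor:rough}
If $g\leq\mu_{\min}(d)-3\nu$, then there is a good map of type $d$ and genus $g$ with $H^1(f^*T_Y)=0$. If $g>\mu_{\min}(d)$, then no nondegenerate map of type $d$ from a smooth curve of genus $g$ has $H^1(f^*T_X)=0$.
\end{cor}
\begin{proof}
Write $(d,g+3\nu)$ as a sum of elements of $\cH$, and choose a partial sum $(d',k)$ with $g\leq k<g+\nu$. Then $(d',g)\in\Lambda$ and $\mu_{\min}(d-d')\geq2\nu$. Apply Proposition \ref{prop:smoothing} to a core of type $d-d'$. The second claim follows from Proposition \ref{prop:necessary}.
\end{proof}

\section{Tight Flats and Balanced Subsheaves}\label{sec:tight}
\subsection{Tight Flats}
To remove the error term, we work along one direction in $\Lambda$ at a time. In this section and the next, we fix
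\begin{equation}\label{eq:direction}
(e,\mu)\in r\Lambda\qquad\text{with}\qquad\mu>0\quad\text{and}\quad e_v>0\text{ for all }v\in\V.
\end{equation}
For a subspace $F\subseteq\NK$ put $\lambda(F)=e(F^c)-\mu\codim F$. This is a non-negative multiple of $r$. We say that $F$ is \emph{tight} if $\lambda(F)=0$; for instance, $\NK$ is tight. A \emph{tight subquotient} is a space $F'/F$ with $F\subseteq F'$ both tight. For any $F\subseteq G$ we have
\begin{equation}\label{eq:lambda}
e(G\setminus F)=\mu\dim(G/F)+\lambda(F)-\lambda(G).
\end{equation}

\begin{lemma}\label{lemma:tight}\
\begin{enumerate}
\item Tight subspaces are flats. If $F$ and $G$ are tight, then so are $F\cap G$ and $F+G$, and $\V\cap(F+G)\subseteq F\cup G$. In particular, there is a smallest tight flat $F_0$.
\item On a general rational curve of type $e$, the bundle $\E_{A}$ is a direct sum of copies of $\cO(\mu)$ for every tight subquotient $A$, and all summands of $\E_{F_0}$ have degree at least $\mu+1$.
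\item Every tight subquotient $F'/F$ has a basis in which $G/F$ is a coordinate subspace for every tight $G$ between $F$ and $F'$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $F$ is not a flat, then replacing it by the span of $\V\cap F$ strictly lowers $\lambda$, so $F$ is not tight. The rest of (1) follows from the identity
\[
\lambda(F)+\lambda(G)=\lambda(F\cap G)+\lambda(F+G)+e\bigl((F+G)\setminus(F\cup G)\bigr).
\]

By \eqref{eq:lambda} and Lemma \ref{lemma:edmonds}, the summands of $\E_A$ have degree at least $\mu$, and their average is $\mu$. If $G\subsetneq F_0$, then $\lambda(G)\geq r$, so $e(F_0\setminus G)\geq(\mu+1)\dim(F_0/G)$. A second application of Lemma \ref{lemma:edmonds} gives (2).

For (3), count each $v\in\V\cap(F'\setminus F)$ with multiplicity $e_v$. By \eqref{eq:lambda} and Edmonds' theorem, these vectors can be partitioned into $\mu$ bases of $F'/F$. A tight $G$ contains $\mu\dim(G/F)$ of the vectors, and at most $\dim(G/F)$ from each basis. So it contains exactly $\dim(G/F)$ from each, and any one of the bases will do.
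\end{proof}

\subsection{Balanced Subsheaves}
Let $A=F'/F$ be a tight subquotient. A saturated subsheaf $\K\subseteq\E_A$ is \emph{balanced} if $\det\K$ has degree $\mu\cdot\rank\K$ on curves of type $e$. The sheaves $\E_{G/F}$ with $G$ tight are balanced. There can be others, because two rank one subquotients may be isomorphic as line bundles without being equivariantly isomorphic. The next proposition shows that this is the only source of further examples, and that they create no new global sections.

\begin{prop}\label{prop:balanced}
Let $\K\subseteq\E_A$ be balanced.
\begin{enumerate}
\item The sheaf $\K$ is a subbundle of $\E_A$.
\item Suppose that $A=\NK/F$, and that $\K$ contains no $\E_{H/F}$ with $H\supsetneq F$ tight. Then there are tight flats $G$ and $G_j$ $(j\in J)$ containing $F$, with $\dim G_j/F=1$, such that
\[
\K\subseteq\E_{G/F}=\bigoplus_{j\in J}\E_{G_j/F}.
\]
Moreover, every global section of $\E_{\NK/G}$ that lifts to $\E_A/\K$ lifts to $\E_A$.
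\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: the Pl\"ucker coordinates of $\K$ are monomials.}
Let $q=\rank\K$. Choose a generator $w=\sum_m\chi^mw_m$ of $\det\K$ over $T$, where the sum is finite and $0\neq w_m\in\bigwedge^qA$. Define $F_m$ by $F_m/F=\{a\in A:a\wedge w_m=0\}$. Then $\dim F_m/F\leq q$, with equality only if $w_m$ spans $\bigwedge^q(F_m/F)$. As a section of $\bigwedge^q\E_A$, the constant $w_m$ vanishes to order one along $D_v$ if $v\in F_m\setminus F$, and does not vanish there otherwise. Hence
\[
\ord_{D_v}(w)=\min_m\bigl(\langle m,v\rangle+\mathbf{1}_{F_m\setminus F}(v)\bigr).
\]
Using $\sum e_vv=0$ and \eqref{eq:lambda}, we obtain for every $m$ in the sum
\[
\mu q=\sum_ve_v\ord_{D_v}(w)\leq e(F_m\setminus F)=\mu\dim(F_m/F)-\lambda(F_m)\leq\mu q.
\]
So each $F_m$ is tight of dimension $q$ over $F$, and each $m$ attains the minimum for every $v$. That is,
\begin{equation}\label{eq:exchange}
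\langle m'-m,v\rangle=\mathbf{1}_{F_m}(v)-\mathbf{1}_{F_{m'}}(v)\qquad\text{for all }v\in\V.
\end{equation}
In particular, $F_m$ determines $m$. In a basis $(b_i)$ as in Lemma \ref{lemma:tight}(3), we thus have
\[
w=\sum_Ic_I\chi^{m_I}\bigwedge_{i\in I}b_i,\qquad c_I\in\KK^*.
\]
Here $I$ runs over the bases of the matroid of the generic fiber of $\K$, and $F_{m_I}/F$ is spanned by the $b_i$ with $i\in I$.

\emph{Step 2: $\K$ is a graph.}
The flat $H=\bigcap_IF_{m_I}$ is tight, and $\E_{H/F}\subseteq\K$. In case (2) this forces $H=F$. To prove (1) we may replace $F$ by $H$. So assume that no index lies in every $I$.

Let $J$ be the union of the sets $I$. If $i\in J$ and $j\neq i$, then some basis of the matroid contains $i$ and avoids $j$: extend $\{i\}$ using a basis that avoids $j$. Hence $G_i=\bigcap_{I\ni i}F_{m_I}$ is a tight flat with $G_i/F=\KK b_i$. Put
\[
G=F+\sum_{i\in J}G_i,\qquad L_i=\V\cap(G_i\setminus F),\qquad\Delta_i=\sum_{v\in L_i}D_v.
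\]
By Lemma \ref{lemma:tight}(1), the sets $L_i$ partition $\V\cap(G\setminus F)$. Therefore
\[
\K\subseteq\E_{G/F}=\bigoplus_{i\in J}\cO(\Delta_i)\,b_i.
\]
Fix a basis $I$ of the matroid. In the coordinates $h_i$ dual to the $b_i$, the sheaf $\K$ is generically defined by equations
\begin{equation}\label{eq:graph}
h_i=\sum_{j\in I}\alpha_{ij}\chi^{u_{ij}}h_j\qquad(i\in J\setminus I),
\end{equation}
with $\alpha_{ij}\in\KK$, whose coefficients are ratios of Pl\"ucker coordinates. If $\alpha_{ij}\neq0$, then \eqref{eq:exchange} gives $\dv\chi^{u_{ij}}=\Delta_j-\Delta_i$. Multiplication by $\chi^{u_{ij}}$ is then an isomorphism $\cO(\Delta_j)\to\cO(\Delta_i)$. So $\K$ is the graph of a map of vector bundles. This proves (1) and the first claim of (2).

\emph{Step 3: lifting sections.}
Let $\xi\in H^0(Y,\E_{\NK/G})$ lift to $\E_A/\K$, and let $\xi=\sum\xi_m$ be its weight decomposition. The obstruction to lifting $\xi$ to $\E_A$ has components $o_i(\xi)\in H^1(Y,\cO(\Delta_i))$ for $i\in J$, and the maps $o_i$ preserve weights. Fix $i\in J$ and a basis $I$ not containing $i$. The obstruction dies in $H^1(Y,\E_{G/F}/\K)$, so \eqref{eq:graph} gives
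\begin{equation}\label{eq:obstruction}
o_i(\xi)=\sum_{j\in I}\alpha_{ij}\chi^{u_{ij}}o_j(\xi).
\end{equation}

Suppose that $o_i(\xi_m)\neq0$. By \eqref{eq:obstruction} there is $j\in I$ with $\alpha_{ij}\neq0$ and $o_j(\xi_{m'})\neq0$, where $m'=m-u_{ij}$. Constant sections lift, so $m$ and $m'$ are both $G$-roots. In particular $m'$ is non-negative on $L_j$, so $m$ is positive on $L_j$. Now $e(L_j)=\mu$. On the other hand, $\V_m\subseteq G'\setminus G$ for a subspace $G'$ with $\dim G'/G=1$, so $e(\V_m)\leq\mu$ by \eqref{eq:lambda}. Since $\sum e_v\langle m,v\rangle=0$, we conclude that
\[
\dv\chi^m=\Delta_j-\sum_{v\in\V_m}D_v,\qquad\dv\chi^{m'}=\Delta_i-\sum_{v\in\V_m}D_v.
\]
We have shown that $o_i(\xi_m)\neq0$ forces the zero divisor of $\chi^m$ to be $\Delta_j$ for some $j\neq i$.

The map $o_i$ is the obstruction to lifting from $\E_{\NK/G}$ to $\E_{\NK/G^i}$, where $G^i=F+\sum_{j\neq i}G_j$. By \eqref{eq:sections}, a non-zero section of weight $m$ lifts exactly when $\V_m$ spans a line modulo $G^i$. Since $\V_{m'}=\V_m$ and $\xi_{m'}\neq0$, it follows that $o_i(\xi_{m'})\neq0$ as well. But the zero divisor of $\chi^{m'}$ is $\Delta_i$, which contradicts the previous paragraph. Hence $o_i(\xi)=0$ for all $i$.
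\end{proof}

\section{Transport Along Trees}\label{sec:transport}
\subsection{Trees of Rational Curves}
We keep $(e,\mu)$ as in \eqref{eq:direction}, and assume that $\nu\geq\mu+2$. This section constructs the frames that serve as base cases.

\begin{thm}\label{thm:frame}
Let $d$ be a type with $\mu_{\min}(d)\geq2\nu$, and let $k,b\geq0$ be integers with $\rho_F(k,d)\geq-b$ for every proper tight flat $F$. Then for some $K\geq0$ there is a frame $C$ of type $d+Ke$ and genus $k+K\mu$ with $h^1(T_Y|_C)\leq b$.
\end{thm}
\noindent The proof is given in \S\ref{sec:loops}.

Let $\cP$ be the variety of unstressed pointed rational curves $p=(R;y_0,\ldots,y_{\mu+1})$ of type $e$ for which $R$ satisfies Lemma \ref{lemma:tight}(2). Write $z_j\in T$ for the image of $y_j$. By Lemma \ref{lemma:onemore}, $\cP$ is non-empty. It is irreducible and $T$-invariant, and the map $(z_j):\cP\to T^{\mu+2}$ is smooth. It follows that
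\begin{equation}\label{eq:move}
\text{any one }z_j\text{ may be prescribed in }T\text{, with the others general.}
\end{equation}

Put $A=\NK/F_0$. Since $\E_A|_R$ is a sum of copies of $\cO(\mu)$, it has a unique section $s$ with prescribed values at $y_1,\ldots,y_{\mu+1}$. Thus
\begin{equation}\label{eq:lagrange}
s(y_0)=\sum_{j=1}^{\mu+1}P_j\,s(y_j)
\end{equation}
for operators $P_j\in GL(A)$ depending algebraically on $p$. After trivializing $\E_A|_R(-\mu)$, the operator $P_j$ is the Lagrange coefficient $\prod_{i\neq0,j}(y_0-y_i)/(y_j-y_i)$. The $P_j$ preserve $F/F_0$ for every tight $F$, and \eqref{eq:lagrange} holds on every tight subquotient.

Let $B$ be a general rational curve of type $d$. It is a core, and by \S\ref{sec:splitting} some $p\in\cP$ has $z_1,\ldots,z_{\mu+1}$ on the image of $B$. For a tight subquotient $A'$, put $V_{A'}=H^0(B,\E_{A'}|_B)$, and let $V=V_A$. These bundles have no $H^1$ on $B$, so each $V_{A'}$ is a subquotient of $V$.

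\begin{defn}
We define \emph{trees} recursively. Each tree has a \emph{tip} lying over a point of $T$, and a \emph{transport} $\sigma:V\to A$.
\begin{enumerate}
\item A point $x\in B$ over $T$ is a tree of depth zero. Its tip is $x$, and its transport is the evaluation map $\ev_x$.
\item Let $p\in\cP$, and for $1\leq j\leq\mu+1$ take a tree with tip over $z_j$ and transport $\sigma_j$. Joining $y_j$ to the $j$th tip gives a tree with tip $y_0$ and transport $\sum P_j\sigma_j$. Its depth is one more than the largest depth of the given trees.
\end{enumerate}
The points of $B$ used in a tree are its \emph{feet}. For now they need not be distinct.
\end{defn}

A transport induces a map $V_{A'}\to A'$ on every tight subquotient, which we denote by the same letter. If the tip lies over $z$ and $\xi\in H^0(Y,\E_{A'})$, then this map sends $\xi|_B$ to $\xi(z)$. So restrictions of global sections are transported in the same way by all trees with tip over $z$. The following proposition is a strong converse.

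\begin{prop}\label{prop:transport}
There are a point $z\in T$ and a linear subspace $W\subseteq\Hom(V,A)$ with the following properties.
\begin{enumerate}
\item Every element of $W$ is the difference of the transports of two trees of positive depth with tips over $z$.
\item For every tight subquotient $A'$ and every $s\in V_{A'}$, there is a balanced subbundle $\K\subseteq\E_{A'}$ with fiber $\K_z=Ws$, such that $s$ modulo $\K$ is the restriction of a global section of $\E_{A'}/\K$.
\end{enumerate}
\end{prop}

\subsection{The Space of Transports}
\begin{proof}[Proof of Proposition \ref{prop:transport}]
Let $\Gamma_t\subseteq T\times\Hom(V,A)$ be the set of pairs $(z,\sigma)$ arising from trees of depth at most $t$. This set is constructible. Let $\Gamma_t(z)$ be the closure of its fiber over $z$. For every $p\in\cP$ we have
\begin{equation}\label{eq:sum}
\sum_{j\geq1}P_j\,\Gamma_t(z_j)\subseteq\Gamma_{t+1}(z_0).
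\end{equation}
The image of $\cP$ in $T^{\mu+2}$ is open, so $\Gamma_1$ dominates $T$ by our choice of $B$. The dimension of the general fiber of $\Gamma_t$ is bounded and non-decreasing in $t$. Fix $t\geq1$ at which it attains its largest value $n$. Let $U\subseteq T$ be a dense open set over which the fibers of $\Gamma_t$, $\Gamma_{t+1}$ and $\Gamma_{t+2}$ all have dimension $n$.

\emph{Step 1: for $z\in U$, the set $\Gamma_{t+1}(z)$ is an affine subspace.}
We use the following observation. If $S$ and $S'$ are irreducible closed subsets of a vector space with $\dim S=\dim S'=\dim(S+S')$, then they are cosets of a single linear subspace. Indeed, the closure of $S+S'$ equals $\sigma+S'$ for every $\sigma\in S$, so $S-S$ lies in the stabilizer of $S'$. In characteristic zero this closed subgroup is a linear subspace, and comparing dimensions gives the claim.

By \eqref{eq:move}, choose $p$ with $z_1=z$ and all $z_j\in U$. For $j\geq1$ let $S_j$ be an $n$-dimensional component of $\Gamma_{t+1}(z_j)$. By \eqref{eq:sum}, the sum $\sum P_jS_j$ has dimension $n$. It has at least two terms, so the sets $P_jS_j$ are cosets of one $n$-dimensional subspace $W'$.

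For any $\sigma\in\Gamma_{t+1}(z)$, the set $P_1\sigma+\sum_{j\geq2}P_jS_j$ is a coset of $W'$ inside $\Gamma_{t+2}(z_0)$. There are only finitely many such cosets, because $\dim\Gamma_{t+2}(z_0)=n$. Now move $y_2$ along $R$, keeping $R$ and the other marked points fixed. This multiplies $P_1$ by a non-constant scalar and does not change $z_0$ or $W'$. For $\sigma,\sigma'\in\Gamma_{t+1}(z)$, infinitely many scalars thus send $P_1(\sigma-\sigma')$ into a fixed finite set modulo $W'$. Hence $P_1(\sigma-\sigma')\in W'$, and $\Gamma_{t+1}(z)=S_1$.

Write $L_z$ for this affine space and $W_z$ for its direction. By dimension, $\Gamma_t(z)=L_z$ as well. So \eqref{eq:sum} gives
\begin{equation}\label{eq:parallel}
L_{z_0}=\sum_{j\geq1}P_jL_{z_j}\qquad\text{whenever all }z_j\in U.
\end{equation}
Fix any $z\in U$ and put $W=W_z$. By \eqref{eq:move} and \eqref{eq:parallel}, the transports of trees of positive depth contain a dense open subset of $L_z$. This subset meets each of its translates by $W$, which proves (1).

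\emph{Step 2: construction of $\K$.}
Let $s\in V_{A'}$. The affine subspaces $L_{z'}s\subseteq A'$ vary algebraically over a dense open set of points $z'\in T$. Their directions define a saturated subsheaf $\K\subseteq\E_{A'}$, say of rank $q$. The subspaces themselves define a rational section $\xi$ of $\E_{A'}/\K$.

Take $p\in\cP$ general. The curve $R$ avoids any given subset of codimension two \cite[II.3.7]{Kol}, so $\K$ is a subbundle along $R$. Consider the sections of $\E_{A'}|_R$ whose value at $y_j$ lies in $L_{z_j}s$ for each $j\geq1$. They form an affine space of dimension $q(\mu+1)$. Letting $y_0$ vary in \eqref{eq:parallel}, we see that each of them lifts $\xi|_R$. Thus $\xi|_R$ is regular, and $h^0(\K|_R)\geq q(\mu+1)$. Since $\E_{A'}|_R$ is a sum of copies of $\cO(\mu)$, this forces $\K|_R\cong\cO(\mu)^q$. So $\K$ is balanced, and it is a subbundle by Proposition \ref{prop:balanced}(1).

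Every prime divisor of $Y$ meets $R$. For the $D_v$ this holds because $e_v>0$. Any other prime divisor is cut out on $T$ by a Laurent polynomial with at least two terms. Its degree on $R$ is $-\sum_ve_v\min_m\langle m,v\rangle$, with $m$ running over the exponents, and this is positive. Since $\xi$ is regular on the general $R$, it has no polar divisor. Hence $\xi\in H^0(Y,\E_{A'}/\K)$.

\emph{Step 3: comparison at special points.}
For every $z'\in T$, let $L'_{z'}\subseteq A'$ be the coset of $\K_{z'}$ given by $\xi(z')$. It equals $L_{z'}s$ for general $z'$. For \emph{every} $p\in\cP$, the subbundle $\K|_R$ has slope $\mu$, so it and its quotient are sums of copies of $\cO(\mu)$. Hence
\[
P_j\K_{z_j}=\K_{z_0}\qquad\text{and}\qquad L'_{z_0}=\sum_{j\geq1}P_jL'_{z_j}.
\]
Choose $p$ with $z_0=z$ and the other $z_j$ general. Comparison with \eqref{eq:parallel} gives $L'_z=L_zs$, so $\K_z=Ws$.

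Finally, let $x\in B$ lie over $T$. Choose $p$ with $z_1$ equal to the image of $x$ and the other $z_j$ general. Since $\ev_x\in\Gamma_t(z_1)$, the inclusion \eqref{eq:sum} gives
\[
P_1s(x)+\sum_{j\geq2}P_jL'_{z_j}\subseteq L'_{z_0}.
\]
Therefore $s(x)\in L'_{z_1}$. So $s$ agrees with $\xi|_B$ modulo $\K$, which proves (2).
\end{proof}

\subsection{Closing Loops}\label{sec:loops}
We will use a standard fact about linear spaces of matrices; see \cite{Lov} for its role in combinatorial rank formulas. If $\Phi$ has maximal rank in a linear space of maps, then
\begin{equation}\label{eq:firstorder}
\Psi(\ker\Phi)\subseteq\im\Phi
\end{equation}
for every $\Psi$ in the space. Otherwise, $\Phi+t\Psi$ would have larger rank for general $t$.

\begin{proof}[Proof of Theorem \ref{thm:frame}]
Let $z$ and $W$ be as in Proposition \ref{prop:transport}, and take a general element $\Phi=(\phi_1,\ldots,\phi_k)\in W^k$. For each of the finitely many tight subquotients $A'$, it induces a map
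\[
\Phi_{A'}:V_{A'}\to(A')^k
\]
of maximal rank among the maps induced by $W^k$. Restrictions of global sections lie in its kernel.

\emph{Step 1: $\dim\coker\Phi_A\leq b$.}
Let $\Theta\subseteq(A^*)^k$ be the annihilator of $\im\Phi_A$, and assume $\Theta\neq0$. Let $F$ be the largest tight flat such that $F/F_0$ is annihilated by every component of every element of $\Theta$. It exists by Lemma \ref{lemma:tight}(1), and it is proper. Put $A'=\NK/F$. Then $\Theta$ is also the annihilator of $\im\Phi_{A'}$. We claim that every $s\in\ker\Phi_{A'}$ is the restriction of a global section of $\E_{A'}$.

Apply \eqref{eq:firstorder} to those $\Psi\in W^k$ that have a single non-zero entry. This shows that all components of all elements of $\Theta$ annihilate $Ws$. Let $\K$ be the subbundle attached to $s$ by Proposition \ref{prop:transport}. Since $\K_z=Ws$, the maximality of $F$ implies that $\K$ contains no $\E_{H/F}$ with $H\supsetneq F$ tight. Let $G$ and $G_j$ be as in Proposition \ref{prop:balanced}(2). By the two propositions, there is $\xi\in H^0(Y,\E_{A'})$ that agrees with $s$ modulo $\E_{G/F}$. So
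\[
s-\xi|_B=\sum_js_j,\qquad s_j\in\ker\Phi_{G_j/F}.
\]
Again by maximality of $F$, the space $\Theta$ does not annihilate $(G_j/F)^k$. Hence $\Phi_{G_j/F}$ is not surjective. As $G_j/F$ is a line, applying \eqref{eq:firstorder} to $\Phi_{G_j/F}$ in the same way gives $Ws_j=0$. By Proposition \ref{prop:transport}, each $s_j$ is then the restriction of a global section of $\E_{G_j/F}\subseteq\E_{A'}$. This proves the claim.

By \eqref{eq:sections}, $\dim\ker\Phi_{A'}\leq\codim F+\#\cR_F$. Since $\dim V_{A'}=d(F^c)+\codim F$, we obtain
\[
\dim\Theta=k\codim F-\dim V_{A'}+\dim\ker\Phi_{A'}\leq-\rho_F(k,d)\leq b.
\]

\emph{Step 2: the frame.}
Write each $\phi_i$ as the difference of the transports of two trees of positive depth with tips over $z$. Since $\cP\to T^{\mu+2}$ is smooth, the feet of these $2k$ trees can be moved along $B$ while the images of all other marked points stay fixed. The rank of $\Phi_A$ does not drop under a general such motion, so we may assume that all feet are distinct. Let $\widetilde C$ be the union of $B$ and the trees, and let $C$ be obtained from $\widetilde C$ by gluing the $k$ pairs of tips.

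Every component $R\neq B$ is an element of $\cP$, marked at its $\mu+2$ nodes, so $C$ is a frame. If there are $K$ such components, then $C$ has type $d+Ke$ and genus $k+K\mu$.

The curve $\widetilde C$ is built from $B$ by successively attaching curves $R$ at $\mu+1$ points, and $\E_A|_R(-\mu-1)$ has no cohomology. So $H^0(\E_A|_{\widetilde C})=V$ and $H^1(\E_A|_{\widetilde C})=0$. The value of a section at a tip is given by the transport, and therefore
\[
H^1(\E_A|_C)=\coker\Phi_A.
\]
The summands of $\E_{F_0}|_R$ have degree at least $\mu+1$. So a section of $\omega_C\otimes\E_{F_0}^*$ vanishes on every $R$, and then on $B$. Thus $H^1(\E_{F_0}|_C)=0$, and $h^1(T_Y|_C)=\dim\coker\Phi_A\leq b$.
\end{proof}

\section{The Existence Theorem}\label{sec:existence}
\subsection{Maps from a General Curve}
It remains to pass from a single direction in $\Lambda$ to a bound that is uniform in the type and the genus.

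\begin{thm}\label{thm:existence}
For every integer $b\geq0$ there is a constant $c=c(\V,\A,b)$ with the following property. Let $g\geq0$, and let $d$ be a type such that $d_v\geq c$ for all $v\in\V$ and $\rho_F(g,d)\geq-b$ for all proper flats $F$. Then there is a good map $f:C\to Y$ of type $d$ and genus $g$ with $h^1(f^*T_Y)\leq b$.
\end{thm}
\begin{proof}
Suppose not. Then there is a sequence of pairs $(d^{(n)},g_n)$ with $\min_vd_v^{(n)}\to\infty$ that satisfy the inequalities but admit no such map. We have $\mu_{\min}(d^{(n)})\to\infty$, so $g_n\to\infty$ by Corollary \ref{cor:rough}. For large $n$ the inequalities imply that $(d^{(n)},g_n-b)\in\Lambda$. Write
\[
(d^{(n)},g_n-b)=\sum_{h\in\cH}a_h^{(n)}h,\qquad a_h^{(n)}\in\ZZ_{\geq0}.
\]
After passing to a subsequence, each coefficient $a_h^{(n)}$ is either constant or strictly increasing in $n$. Let $(e,\mu)$ be $r$ times the sum of those $h$ whose coefficient increases. All coordinates of $(d^{(n)},g_n)$ tend to infinity, so $(e,\mu)$ satisfies \eqref{eq:direction}.

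Enlarge $\nu$ so that $\nu\geq\mu+2$, and fix $n$ with $\mu_{\min}(d^{(n)})\geq2\nu$. Theorem \ref{thm:frame} gives a frame with $h^1(T_Y)\leq b$ whose type and genus are $(d^{(n)},g_n)+K(e,\mu)$ for some $K$. For $n'$ large, the difference
\[
(d^{(n')},g_{n'})-(d^{(n)},g_n)-K(e,\mu)
\]
is a non-negative integral combination of $\cH$. Proposition \ref{prop:smoothing} now gives a good map of type $d^{(n')}$ and genus $g_{n'}$ with $h^1(f^*T_Y)\leq b$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:main}
Let $d_v\geq c(\V,\A,0)$ for all $v\in\V$. A general curve of genus $g$ has a nondegenerate map $f$ to $X$ of type $d$ with $H^1(f^*T_X)=0$ if and only if $\rho_F(g,d)\geq0$ for every proper flat $F$. In that case $f$ may be taken to be a good map to $Y$.
\end{cor}
\begin{proof}
Necessity is Proposition \ref{prop:necessary}. Conversely, Theorem \ref{thm:existence} gives a good map with $H^1(f^*T_Y)=0$ from one smooth curve of genus $g$. This map extends over every deformation of the curve, and $M_g$ is irreducible.
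\end{proof}

\begin{rem}\label{rem:small}
The lower bound on the $d_v$ cannot be replaced by a lower bound on $g$. Let $X$ be the blowup of $\PP^2$ at a point, and consider plane curves of degree $d$ passing once through that point. There are four Demazure roots, so $\rho_0=3d-2g-5$. If $3d=2g+5$ and $g$ is large, then all $\rho_F$ are non-negative. But $\rho(g,2,d)=-1$, so a general curve has no nondegenerate map of this class.
\end{rem}

\subsection{Components of the Hilbert Scheme}
\begin{cor}\label{cor:hilb}
Let $r\geq3$ and $g\geq2$. Put $b=\max\{0,\max_F(-\rho_F(g,d))\}$, and suppose that $d_v\geq c(\V,\A,b)$ for all $v\in\V$. Then the Hilbert scheme of $X$ has a generically smooth component of dimension
\[
\sum_vd_v+(r-3)(1-g)
\]
whose general member is a smooth nondegenerate curve of type $d$ and genus $g$, and whose image in $M_g$ has codimension $b$.
\end{cor}
\begin{proof}
Theorem \ref{thm:existence} gives an embedded curve with $H^1(N_f)=0$. The Hilbert scheme is smooth of dimension $\chi(N_f)$ at this point, and this is the stated number. A general member $C$ of the component through it has $h^1(T_X|_C)\leq b$ by semicontinuity, and $h^1(T_X|_C)\geq b$ by Proposition \ref{prop:necessary}. The differential $H^0(N_f)\to H^1(T_C)$ of the map to moduli has cokernel $H^1(T_X|_C)$. By generic smoothness, the image has codimension $b$.
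\end{proof}

\subsection{Newton Polygons}
For surfaces, unobstructedness is automatic for a general birational map from a general curve. This is the observation behind \cite{CL1}. It gives a statement with no cohomological hypothesis.

\begin{cor}\label{cor:newton}
Let $r=2$. There is a constant $c=c(\V)$ with the following property. Let $\Delta$ be a lattice polygon whose set of primitive inner edge normals is $\V$, and whose edges have lattice lengths $d_v\geq c$. Then a general curve of genus $g$ is birational to a curve in $(\KK^*)^2$ with Newton polygon $\Delta$ if and only if $\rho_F(g,d)\geq0$ for every proper flat $F$.
\end{cor}
\begin{proof}
An integral curve in $T$ has Newton polygon $\Delta$, up to translation, exactly when the map from its normalization to $X$ has type $d$. Sufficiency thus follows from Corollary \ref{cor:main}.

For necessity we may assume $g\geq2$, since otherwise the inequalities hold when $c$ is large. We may also assume that the convex hull of $\A$ contains no translate of $\Delta$. Then the curves in question are nondegenerate. By hypothesis, the space of genus $g$ maps of type $d$ has a component $Z$ that dominates $M_g$ and whose general member $f$ is birational onto its image. A lemma of Arbarello and Cornalba \cite[\S6]{AC} states that $\dim Z\leq h^0(N_f/\text{torsion})$ in this situation. Since
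\[
\dim Z\geq\chi(N_f)=\sum_vd_v+g-1>g,
\]
the line bundle $N_f/\text{torsion}$ is non-special. So $H^1(N_f)=0$, and $Z$ is generically smooth. By generic smoothness of $Z\to M_g$ we get $H^1(f^*T_X)=0$. Now apply Proposition \ref{prop:necessary}.
\end{proof}

\subsection{Arbitrary Contact Orders}
A Cayley structure $\pi$ in the sense of \cite{IL} prescribes the order $\pi^*(e_i^*)\in N$ of a curve at each of its boundary points, and these vectors need not be primitive. To cover this case, we now let $\V$ be any finite subset of $N\setminus\{0\}$ that positively spans $N_\RR$. Types, flats, roots and the numbers $\rho_F$ are defined by the same formulas as before.

\begin{cor}\label{cor:contact}
There is a constant $c=c(\V)$ with the following property. Let $d$ be a type with all $d_v\geq c$ and all $\rho_F(g,d)\geq0$, and let $v_1,\ldots,v_n$ list each $v\in\V$ exactly $d_v$ times. Then for a general curve $C$ of genus $g$, the fiber over zero of
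\[
C^n\to N\otimes\Pic^0(C),\qquad(p_i)\mapsto\sum_iv_i\otimes[p_i],
\]
has a generically smooth component of dimension $n-rg$ whose general member consists of distinct points.
\end{cor}
\begin{proof}
Let $\epsilon_v$ be the standard basis vectors of $\ZZ^\V$. In $\widetilde N=N\oplus\ZZ^\V$, take the primitive vectors $(v,\epsilon_v)$, $(0,\epsilon_v)$ and $(0,-\epsilon_v)$ for $v\in\V$. Give them the multiplicities $d_v$, $D$ and $D+d_v$, respectively; this is a type.

A flat containing $\KK^\V$ has the form $F\oplus\KK^\V$. Its roots vanish on $\KK^\V$, so its Brill--Noether number is $\rho_F(g,d)$. Every other flat has positive Brill--Noether number once $D$ is large. Corollary \ref{cor:main} therefore gives a map from $C$ that is transverse to the boundary and whose restricted tangent bundle has no $H^1$.

Let the $p_i$ be the points over the divisors of the $(v,\epsilon_v)$. They are distinct, and they lie in the fiber over zero because the characters in $M$ have principal divisors. The quotient $\E_{\widetilde N_\KK/\KK^\V}|_C$ is the modification of $\NK\otimes\cO_C$ along $v_i$ at each $p_i$. Its $H^1$ vanishes, and this group is the cokernel of the differential of the displayed map at $(p_i)$.
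\end{proof}

\end{document}
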